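\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\spn}{\operatorname{span}}

\title{Optimal Universal Connection Schedules\\ for Every Throughput and Every Network Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an oblivious reconfigurable network, $N$ nodes are linked by a periodic schedule of permutations, and routes are chosen without knowledge of the traffic. For each guaranteed throughput $r$, Amir et al.\ determined the optimal order $L^*(r,N)$ of the maximum latency, using a schedule that depends on $r$. They asked whether one \emph{universal} schedule can serve every $r$. Baral et al.\ gave approximate answers: their schedules lose either a factor $1-\eps$ in throughput together with a factor $\log N$ in latency, or an additive $\eps$ in throughput.

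We show that no such loss is needed. For every $N\ge2$ we construct, in deterministic polynomial time, one schedule that guarantees each throughput $r\in(0,\frac12]$ exactly, with latency at most an absolute constant times $L^*(r,N)$. The schedule is built from six interleaved sequences of affine permutations. Their symmetry makes load balancing exact and reduces the latency bound to a covering problem modulo an integer close to $N$. For the narrower class of shift schedules, we give a deterministic construction with throughput $(1-\eps)/(2h)$ and latency $\bigo_\eps(hN^{1/h})$ for all $h\le\log_2N$ at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A reconfigurable network connects each node to one other node at a time, and changes these connections according to a fixed schedule. A packet can wait for a direct link to its destination, or it can arrive sooner by taking several hops. Every hop consumes capacity, so lower latency is paid for with lower throughput. Amir, Wilson, Shrivastav, Weatherspoon, Kleinberg and Agarwal~\cite{amir} determined this tradeoff for oblivious routing. Their designs that attain it are each built for one throughput value and for special network sizes.

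When traffic with different latency needs shares a network, each packet can have its own route, but all packets see the same schedule. This motivates a question posed in~\cite{amir}: is there a \emph{universal} schedule, on which the whole tradeoff curve is attained by changing only the routing?

The best previous answer that we know of is due to Baral, Kleinberg, Martin, Rogers, Wilson and Zhang~\cite[Theorem~1]{baral}. They consider the throughputs $\frac1{2h}$ for integers $h\le\log_2N$, where the optimal latency has order $hN^{1/h}$. For constant $\eps>0$ and large $N$, their first randomized construction has throughput $\frac{1-\eps}{2h}$ and latency $\bigo_\eps(hN^{1/h}\log N)$. Their second has latency $\bigo_\eps(hN^{1/h})$ and throughput $\frac1{2h}-\eps$, a guarantee that is nontrivial for only boundedly many $h$. Their third matches the first deterministically when $N$ is a power of two. We improve these results in two ways.

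\begin{description}
\item[Exact throughput on the whole curve]
We answer the question affirmatively. One schedule attains every throughput $r\in(0,\frac12]$, including the values between the points $\frac1{2h}$, with no loss in throughput and only an absolute constant factor in latency. The construction is deterministic and applies to every $N$.
\item[Shift schedules without the logarithm]
The schedules of~\cite{baral} consist of cyclic shifts, and our first schedule does not. We therefore also give a shift schedule that strengthens all three of their results together. It is deterministic, exists for every $N$, has multiplicative error in throughput, and has no $\log N$ factor in latency.
\end{description}

\subsection{Summary of results and techniques}\label{sec:techniques}

Each $r\in(0,\frac12]$ determines a unique integer $h\ge1$ and a unique $\eta\in(0,1]$ with $\frac1{2r}=h+1-\eta$. Following~\cite{amir}, put
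\[
L^*(r,N)=h\left(N^{1/(h+1)}+(\eta N)^{1/h}\right).
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ for which the following hold for every $N\ge2$.
\begin{enumerate}
\item \textbf{(Exact throughput)} A deterministic algorithm, running in time polynomial in $N$, computes a connection schedule $\bm\sigma$ on $N$ nodes with period at most $6N$ and the following property. For every $r\in(0,\frac12]$, some oblivious routing protocol on $\bm\sigma$ guarantees throughput $r$ and has maximum latency at most $C\cdot L^*(r,N)$.
\item \textbf{(Shift schedules)} Fix a rational $\eps\in(0,1)$. A deterministic algorithm, running in time polynomial in $N$, computes a shift schedule on $N$ nodes with the following property. For every integer $1\le h\le\log_2N$, some oblivious routing protocol on it guarantees throughput $\frac{1-\eps}{2h}$ and has maximum latency at most $66\,h\,(N/\eps^4)^{1/h}$.
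\end{enumerate}
\end{thm}

At $r=\frac1{2h}$ we have $\eta=1$, so part~1 gives latency at most $2ChN^{1/h}$. Part~1 is optimal up to the constant: by~\cite[Theorem~1]{amir}, for each fixed $r$, every design on $N$ nodes that guarantees throughput $r$ has maximum latency $\Omega(L^*(r,N))$. We make no attempt to optimize $C$, and our proof gives a very large value.

The proof of Theorem~\ref{thm:main}.1 starts from the permutations $v\mapsto g(v+\tau)-\tau$ of $\Z_M$, where $\tau$ is the time and $g$ is a unit. In the moving coordinate $x=v+\tau$, waiting is the map $x\mapsto x+1$ and hopping is the map $x\mapsto gx+1$. Neither depends on time. A string of waits and hops therefore acts as a fixed affine map. Suppose we have $M$ strings with the same linear part, one for each translation part. A random one of them takes any source to an exactly uniform destination, and Valiant load balancing then loads all edges equally. It remains only to show that short strings realize every translation part.

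Throughputs between the points $\frac1{2h}$ need a mixture of strings with $h$ and $h+1$ hops. With one multiplier, these have different linear parts. We therefore interleave six multipliers satisfying $g_{j-1}g_{j+1}=g_j$, so that one hop can be traded for two without changing the linear part. The trade also introduces an independent dilation, which is what we use to prove the covering statement (Section~\ref{sec:affine}).

That argument needs $M$ to be squarefree with only large prime factors. For general $N$ we find such an $M$ slightly below $N$ and splice in the remaining nodes. This costs a little throughput, which we recover in full by using slightly more of the strings with fewer hops (Section~\ref{sec:splice}).

For Theorem~\ref{thm:main}.2 we keep the routing method and the Fourier criterion of~\cite{baral}. The logarithm in their random construction comes from bounding every Fourier coefficient separately. We observe that the squared magnitudes of the coefficients are uncorrelated, apart from conjugate pairs. One variance computation then controls all hop counts and all starting times, and it is easy to derandomize (Section~\ref{sec:shift}).

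\subsection{Related work}\label{sec:related}

\textbf{Tradeoffs in Reconfigurable Networks.}
The model, the function $L^*$, and the idea of mixing half-paths of $h$ and $h+1$ hops come from~\cite{amir}. Wilson et al.~\cite{extending} extended those designs to all sufficiently large $N$ when $\frac1{2r}$ is not an integer, still with a schedule that depends on $r$. Section~\ref{sec:splice} shares their strategy of passing to a convenient nearby size and paying for it with spare throughput. Better tradeoffs are possible if throughput need only hold with high probability~\cite{breaking}. All guarantees in this paper are worst-case.

\medskip\noindent\textbf{Valiant Load Balancing.}
Routing through a random intermediate node is due to Valiant and Brebner~\cite{valiant}. The variant that tolerates a nearly uniform intermediate node, called \emph{VLB with leakage}, and its Fourier analysis are due to Baral et al.~\cite{baral}. We use both in Section~\ref{sec:shift}.

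\medskip\noindent\textbf{Affine Maps and Covering.}
Connection rules of the form $v\mapsto gv+t$ are familiar from generalized de Bruijn digraphs~\cite{imase}. Choosing coefficients as powers of one random multiplier, and analyzing them by counting roots of polynomials, is Korobov's method for lattice rules~\cite{korobov}. Averaging over a dilation to enlarge a sumset is a standard step in sum-product theory; see~\cite{bkt}.

\section{Definitions}\label{sec:definitions}

We use the model of~\cite{amir,baral}. As an intermediate device, we also allow several permutations to be available at once. Write $\Z_M$ for the integers modulo $M$.

\begin{dfn}
A \emph{$q$-track schedule} with period $T$ is a family of permutations $\pi_{\tau,j}$ of the nodes, indexed by \emph{rounds} $\tau\in\Z$ and \emph{tracks} $j\in\Z_q$, with $\pi_{\tau+T,j}=\pi_{\tau,j}$. Each triple $(v,\tau,j)$ is an \emph{edge} from $v$ to $\pi_{\tau,j}(v)$; loops are allowed.

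A \emph{connection schedule} $\bm\sigma=(\sigma_t)$ is a one-track schedule, and its rounds are called \emph{timesteps}. It is a \emph{shift schedule} if the node set is $\Z_N$ and each $\sigma_t$ has the form $v\mapsto v+s_t$.
\end{dfn}

\begin{dfn}
A \emph{path} occupies consecutive rounds. In each of them it either waits at its current node or \emph{hops} along one edge of that round. Its \emph{latency} is the number of rounds it occupies. An \emph{oblivious routing protocol} assigns to each \emph{request} $(v,w,\tau)$ a random path that starts at $v$ in round $\tau$ and ends at $w$. The assignment must be invariant under translating time by $T$. Its \emph{maximum latency} is the largest latency of a path used with positive probability.
\end{dfn}

\begin{dfn}
A \emph{demand of rate $\rho$} gives each request a weight $D(v,w,\tau)\ge0$, with $\sum_wD(v,w,\tau)\le\rho$ and $\sum_wD(w,v,\tau)\le\rho$ for all $v$ and $\tau$. The \emph{load} on an edge is
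\[
\sum_{v,w,\tau}D(v,w,\tau)\Pr[\text{the path of $(v,w,\tau)$ uses the edge}].
\]
A protocol on a connection schedule \emph{guarantees throughput $r$} if every demand of rate $r$ puts load at most $1$ on every edge. Waiting is not subject to any capacity.
\end{dfn}

\section{Reducing Load Balancing to Itinerary Design}\label{sec:itineraries}

An \emph{itinerary} of length $L$ is a string of $L$ letters, each of which is a track or the symbol ``wait''. Once a starting round is fixed, following an itinerary permutes the nodes. An itinerary and its starting round thus determine a path from either its first node or its last node. The next lemma is our main tool for bounding loads.

\begin{lem}\label{lem:halves}
Let $\mathcal I$ be a distribution on itineraries of length $L$ in which each track occurs at most $\nu$ times in expectation. Suppose each request $(v,w,\tau)$ is assigned two random paths, called its halves. The first starts at $v$ in round $\tau$. The second starts in round $\tau+L$ and ends at $w$. Suppose the itinerary of each half has marginal distribution $\mathcal I$. Then under a demand of rate $\rho$ the halves put total load at most $2\nu\rho$ on every edge, whether or not they meet.
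\end{lem}

\begin{proof}
Fix an edge on track $j$, an itinerary $I$, and an occurrence of $j$ in $I$. If a first half follows $I$ and crosses the edge at that occurrence, then its starting round and its source are both determined. The requests with that round and source have total weight at most $\rho$, and each chooses $I$ with probability $\mathcal I(I)$. Summing over $I$ and over occurrences gives load at most $\nu\rho$. For second halves the same argument applies with the destination in place of the source.
\end{proof}

We will sometimes need to discard a few outcomes. If the random choices of each request are conditioned on an event of probability at least $p$, then no probability grows by more than a factor $1/p$. Hence no load does either. We call this the \emph{conditioning bound}.

\begin{dfn}[\textbf{Routing table}]\label{def:table}
A \emph{routing table} of length $L$ for a six-track schedule on $\Z_M$ is a family of itineraries $I_{j,z}$ of length $L$, indexed by $j\in\Z_6$ and $z\in\Z_M$, with the following property. For every $j$, every starting round and all nodes $v,w$, there is exactly one $z$ such that $I_{j,z}$ leads from $v$ to $w$.

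\emph{VLB on the table} serves $(v,w,\tau)$ as follows. Choose $c\in\Z_M$ and $j,j'\in\Z_6$ uniformly and independently. Follow the itinerary $I_{j,z}$ that leads from $v$ to $c$, and then the itinerary $I_{j',z'}$ that leads from $c$ to $w$.
\end{dfn}

For every request, each of the indices $(j,z)$ and $(j',z')$ is uniform on $\Z_6\times\Z_M$. So Lemma~\ref{lem:halves} applies, with $\mathcal I$ the distribution of a uniformly random table entry.

Throughputs near $\frac12$ will be handled by ordinary two-hop VLB.

\begin{lem}\label{lem:roundrobin}
Suppose a connection schedule with period $T$ joins each ordered pair of nodes, equal or not, exactly $T/N$ times per period. Then some protocol on it guarantees throughput $\frac12$ with maximum latency at most $3T$.
\end{lem}

\begin{proof}
For a request from $v$ to $w$, choose a uniform node $c$. Use a uniformly chosen edge from $v$ to $c$ in the next period, and a uniformly chosen edge from $c$ to $w$ in the period after that. At rate $\rho$, the requests from $v$ in one period weigh at most $T\rho$. Each uses a given edge out of $v$ in the next period as its first hop with probability $1/T$. So first hops contribute load at most $\rho$, and by symmetry so do second hops.
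\end{proof}

\section{Affine Schedule}\label{sec:affine}

Given units $\alpha,\beta$ of $\Z_M$, define six \emph{multipliers}
\[
(g_0,\dots,g_5)=(\alpha,\ \beta,\ \alpha^{-1}\beta,\ \alpha^{-1},\ \beta^{-1},\ \alpha\beta^{-1}).
\]
They satisfy $g_{j-1}g_{j+1}=g_j$ for all $j\in\Z_6$. The \emph{affine schedule} is the six-track schedule on $\Z_M$, with period $M$, given by
\[
\pi_{\tau,j}(v)=g_j(v+\tau)-\tau .
\]
Call $M$ \emph{$\theta$-rough} if it is squarefree and all its prime factors are at least $M^\theta$. The goal of this section is the following theorem.

\begin{thm}\label{thm:affine}
Fix $\theta\in(0,\frac14]$. There are constants $B,\kappa\ge3$ such that for every sufficiently large $\theta$-rough $M$, one can find in deterministic time polynomial in $M$ units $\alpha,\beta$ with the following properties. Each $g_j-1$ is a unit. For every integer $k$ with $2\le k\le\log_2(2M)/\kappa$ and every $\delta\in[0,B^{-k}]$, the affine schedule has a routing table of length
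\[
L=\bigo\left(k\left(M^{1/k}+(\delta M)^{1/(k-1)}\right)\right)
\]
in which every entry has at most $k$ hops, and a uniformly random entry contains each track at most $(k-\delta)/6$ times in expectation. All constants depend only on $\theta$.
\end{thm}

Throughout the section we use
\[
\omega=\lfloor1/\theta\rfloor,\qquad A=2^{\omega+2},\qquad B=100A^2,\qquad K=B^3,\qquad \kappa=\left\lceil\tfrac2\theta\log_2K\right\rceil .
\]
The modulus $M$ has at most $\omega$ prime factors, and so at most $2^\omega$ divisors. Let $\varphi$ be Euler's function. For large $M$, every $k$ in the stated range and every $d\mid M$ satisfy
\begin{equation}\label{eq:rough}
K^k\le M^\theta,\qquad \frac d{\varphi(d)}\le\frac1{1-\omega M^{-\theta}}\le1+2\omega M^{-\theta}\le2 .
\end{equation}

\subsection{Itineraries as Affine Maps}

The \emph{position} of node $v$ in round $\tau$ is $x=v+\tau\in\Z_M$. Waiting changes a packet's position to $x+1$, and hopping on track $j$ changes it to $g_jx+1$.

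Fix a length $L$ and a sequence of tracks $j_1,\dots,j_\ell$. Consider the itinerary that waits $u_i$ rounds just before its $i$th hop, and then waits after its last hop until its length is $L$. Put $\gamma_i=g_{j_i}g_{j_{i+1}}\cdots g_{j_\ell}$ and $\gamma_{\ell+1}=1$. Composing the maps above shows that the itinerary acts on positions by
\begin{equation}\label{eq:action}
x\longmapsto\gamma_1x+z_0+\sum_{i=1}^{\ell}u_i(\gamma_i-1),
\qquad\text{where } z_0=L-\ell+\sum_{i=1}^\ell\gamma_{i+1}.
\end{equation}
The term $z_0$ does not depend on the waits. We call the residues $\gamma_i-1$ the \emph{coefficients} of the track sequence.

Fix $j$ and $k\ge2$, and write
\[
h=k-1,\qquad m=\lfloor k/2\rfloor-1,\qquad a=g_j,\qquad b=g_{j+1},
\]
so that $g_{j-1}=ab^{-1}$. We use two track sequences.
\begin{itemize}
\item The \emph{short sequence} consists of $h$ copies of $j$. Its coefficients are $a^i-1$ for $1\le i\le h$.
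\item The \emph{long sequence} consists of $j-1$, then $h-1-m$ copies of $j$, then $j+1$, then $m$ copies of $j$. Its $k$ coefficients are
\[
a^i-1\quad(i\in J_1=\{1,\dots,m\}\cup\{h\}),\qquad ba^i-1\quad(i\in J_2=\{m,\dots,h-1\}).
\]
\end{itemize}
Both sequences have linear part $\gamma_1=a^h$. Also $|J_1|=\lfloor k/2\rfloor$ and $|J_2|=\lceil k/2\rceil$ are both at least $k/3$.

For a sequence with coefficients $c_1,\dots,c_\ell$ and an integer $\Lambda\ge1$, let $\spn_\Lambda$ denote the set of residues $\sum_iu_ic_i$ with integers $0\le u_i<\Lambda$.

\subsection{Choosing the Multipliers}

For a random variable $X$ in $\Z_M$ and $d\mid M$, define $\cp_d(X)=\Pr[X\equiv X'\bmod d]$, where $X'$ is an independent copy of $X$. The Cauchy--Schwarz inequality gives two facts. First, $X$ takes at least $1/\cp_M(X)$ values; in particular $\cp_M(X)\ge1/M$. Second, $\Pr[X-X'\equiv z\bmod d]\le\cp_d(X)$ for every $z$.

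\begin{lem}\label{lem:collision}
Let $f_1,\dots,f_\ell$, with $\ell\ge1$, be monic integer polynomials of distinct degrees less than $k$. Let $X_a=\sum_iu_if_i(a)$, where the $u_i$ are independent and uniform on $\{0,\dots,\Lambda-1\}$. If $a$ is a uniformly random unit of $\Z_M$, then for every $d\mid M$,
\[
\E_a\left[\cp_d(X_a)\right]\le\frac{A^k}{\min(d,\Lambda^\ell)}.
\]
\end{lem}

\begin{proof}
Let $\Delta_i=u_i-u_i'$, where the $u_i'$ are independent copies. Fix $d'\mid d$. The event $\gcd(d,\Delta_1,\dots,\Delta_\ell)=d'$ has probability at most
\[
\left(\lceil\Lambda/d'\rceil/\Lambda\right)^\ell\le2^k/\min(d',\Lambda)^\ell .
\]
On this event, $\sum_i\Delta_if_i$ is a nonzero polynomial modulo every prime dividing $d/d'$, because $d$ is squarefree and the $f_i$ are monic of distinct degrees. It has fewer than $k$ roots modulo each such prime. By the Chinese remainder theorem and~\eqref{eq:rough}, it vanishes at $a$ modulo $d$ with probability at most $k^\omega/\varphi(d/d')\le2k^\omega d'/d$.

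The quantity $d'/(d\min(d',\Lambda)^\ell)$ is at most $1/d$ if $d'\le\Lambda$, and at most $\Lambda^{-\ell}$ otherwise. Summing over the at most $2^\omega$ choices of $d'$ gives the bound $2^{k+1}(2k)^\omega/\min(d,\Lambda^\ell)$. Finally, $2^{k+1}(2k)^\omega\le A^k$.
\end{proof}

Lemma~\ref{lem:collision} loses a factor exponential in $k$. This is acceptable for the short sequence. For the long sequence we must cover more than half of $\Z_M$, and we achieve this by also averaging over $b$.

\begin{lem}\label{lem:multipliers}
There are units $\alpha,\beta$ such that the following hold for all $j\in\Z_6$ and all $k$ in the range of Theorem~\ref{thm:affine}. Here $\Lambda_0=\lceil M^{1/h}\rceil$ and $\Lambda_1=\lceil KM^{1/k}\rceil$.
\begin{enumerate}
\item[(a)] $g_j-1$ is a unit.
\item[(b)] The short sequence has $|\spn_{\Lambda_0}|\ge B^{-k}M$.
\item[(c)] The long sequence has $|\spn_{\Lambda_1}|>M/2$.
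\end{enumerate}
\end{lem}

\begin{proof}
Choose $\alpha,\beta$ independently and uniformly among the units. The map $(a,b)\mapsto(b,a^{-1}b)$ is a bijection on pairs of units, and it takes $(g_j,g_{j+1})$ to $(g_{j+1},g_{j+2})$. So for each $j$, the units $a=g_j$ and $b=g_{j+1}$ are independent and uniform.

Fix $j$ and $k$, and consider
\[
X_0=\sum_{i=1}^hx_i(a^i-1),\qquad X_1=\sum_{i\in J_1}u_i(a^i-1),\qquad X_2=\sum_{i\in J_2}y_ia^i .
\]
Here the $x_i$ are uniform on $\{0,\dots,\Lambda_0-1\}$, the $u_i$ and $y_i$ are uniform on $\{0,\dots,\Lambda_1-1\}$, and all are independent. Call $a$ \emph{typical} if $\cp_M(X_0)\le B^k/M$ and
\[
\cp_d(X_s)\le\frac{B^k}{\min(d,\Lambda_1^{|J_s|})}\qquad\text{for $s=1,2$ and all $d\mid M$.}
\]
These are at most $A$ conditions. By Lemma~\ref{lem:collision} and Markov's inequality, $a$ fails to be typical with probability at most $A(A/B)^k$. If $a$ is typical then (b) holds, since $X_0$ takes at least $B^{-k}M$ values.

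Now fix a typical $a$. The span in (c) is the support of
\[
Y=X_1-\sum_{i\in J_2}y_i+bX_2 .
\]
For an independent copy $Y'$ with the same $a$ and $b$, write $Y-Y'=Y_1+bY_2$, where
\[
Y_1=X_1-X_1'-\sum_{i\in J_2}(y_i-y_i'),\qquad Y_2=X_2-X_2' .
\]
Neither $Y_1$ nor $Y_2$ depends on $b$. Conditioning on the $y_i$ and $y_i'$ shows that
\[
\Pr[d\mid Y_1\text{ and }d\mid Y_2]\le\cp_d(X_1)\cp_d(X_2).
\]
Suppose $\gcd(M,Y_1,Y_2)=d$. Modulo each prime dividing $M/d$, the equation $Y_1+bY_2=0$ has at most one solution $b$. So it holds in $\Z_M$ with probability at most $1/\varphi(M/d)$ over $b$. Separating the term $d=1$ and using~\eqref{eq:rough}, we get
\[
\E_b\left[M\cp_M(Y)-1\right]\le2\omega M^{-\theta}
+2B^{2k}\sum_{d\mid M,\ d>1}\frac{d}{\min(d,\Lambda_1^{|J_1|})\min(d,\Lambda_1^{|J_2|})}.
\]
Each summand equals one of $1/d$, $\Lambda_1^{-|J_1|}$, $\Lambda_1^{-|J_2|}$ and $d/\Lambda_1^k$. All four are at most $K^{-k}$, because
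\[
d\ge M^\theta\ge K^k,\qquad \Lambda_1^{|J_s|}\ge M^{1/3}\ge K^k,\qquad \Lambda_1^k\ge K^kM .
\]
The expectation is therefore at most $(2\omega+2^{\omega+1})B^{2k}K^{-k}\le AB^{-k}$. Since $M\cp_M(Y)-1$ is nonnegative, Markov's inequality gives $\cp_M(Y)<2/M$, and hence (c), except with probability at most $AB^{-k}$.

The probability that (b) or (c) fails for some $j$ and $k$ is thus at most $12A\sum_{k\ge2}(100A)^{-k}<\frac12$. The probability that (a) fails for some $j$ is at most $6\omega/(M^\theta-1)$, which is less than $\frac12$ for large $M$.
\end{proof}

\subsection{Building the Routing Tables}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Each span in Lemma~\ref{lem:multipliers} can be computed in time polynomial in $M$ by adding one coefficient at a time. So we can find $\alpha,\beta$ by trying all pairs. Now fix $k$ and $\delta$.

\textbf{Long sequences reach every residue.}
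Let $S$ be the span in (c). Since $|S|>M/2$, the sets $S$ and $z-S$ meet for every $z$. Thus $S+S=\Z_M$, and the long sequence has $\spn_{2\Lambda_1}=\Z_M$.

\textbf{Short sequences reach a $\delta$ fraction.}
For $1\le\Lambda\le\Lambda_0$, the box $\{0,\dots,\Lambda_0-1\}^h$ is covered by $\lceil\Lambda_0/\Lambda\rceil^h\le(4/\Lambda)^hM$ translates of $\{0,\dots,\Lambda-1\}^h$. So $\spn_{\Lambda_0}$ is covered by that many translates of $\spn_\Lambda$, and (b) gives $|\spn_\Lambda|\ge B^{-k}(\Lambda/4)^h$. Take
\[
\Lambda=\min\left\{\Lambda_0,\ 1+\lfloor4B^2(\delta M)^{1/h}\rfloor\right\}.
\]
Then $|\spn_\Lambda|\ge\delta M$. If $\Lambda=\Lambda_0$, this follows from (b) and $\delta\le B^{-k}$. Otherwise it follows from the bound just proved and $2h\ge k$.

\textbf{The table.}
Let $L=k\max(\Lambda,2\Lambda_1)$. This has the claimed order, and it leaves room for all the hops and waits above. Fix $j$. By~\eqref{eq:action}, for at least $\lceil\delta M\rceil$ values of $z$ the map $x\mapsto g_j^hx+z$ is realized by an itinerary of length $L$ with the short sequence. Choose exactly $\lceil\delta M\rceil$ of these values, and let $I_{j,z}$ be such an itinerary for each. For all other $z$, let $I_{j,z}$ realize the same map with the long sequence.

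Started in round $\tau$, the entry $I_{j,z}$ leads from $v$ to $w$ exactly when $z=w+\tau+L-g_j^h(v+\tau)$. So we have a routing table.

Each track occurs $k-1$ times in the six short sequences together, and $k$ times in the six long sequences together. Hence it occurs $(k-\lceil\delta M\rceil/M)/6\le(k-\delta)/6$ times in expectation in a uniformly random entry.
\end{proof}

\section{Spliced Schedule}\label{sec:splice}

We now pass from rough moduli to all network sizes, and from six tracks to one. Theorem~\ref{thm:main}.1 will be a corollary of the next theorem. In this section $n=\log_2N$, and all implied constants are absolute.

\begin{thm}\label{thm:spliced}
There are absolute constants $B,\kappa\ge3$ such that for every sufficiently large $N$, one can compute in deterministic polynomial time a connection schedule $\bm\sigma$ on $N$ nodes, with period $6N$, that has the following properties.
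\begin{enumerate}
\item[(i)] Each ordered pair of nodes is joined exactly six times per period.
\item[(ii)] Let $k,W$ be integers with $2\le k\le n/\kappa$ and $3k<W\le N^{0.55}$, and let $\delta\in[0,B^{-k}]$. Then some protocol on $\bm\sigma$ has
\[
\text{throughput }\ \frac{1-3k/W}{2(k-\delta)}\qquad\text{and maximum latency }\ \bigo\left(W+kN^{1/k}+k(\delta N)^{1/(k-1)}\right).
\]
\end{enumerate}
\end{thm}

\subsection{Finding a Rough Modulus}

We need one standard fact from number theory. It is the fundamental lemma of the sieve applied to an interval, combined with Mertens' estimate.

\begin{prop}[{see~\cite[Theorem~2.5]{sieve}}]\label{prop:sieve}
There are absolute constants $c_1,c_2\in(0,1)$ such that, for all sufficiently large $y$, any $y$ consecutive positive integers include at least $c_1y/\ln y$ integers with no prime factor below $y^{c_2}$.
\end{prop}

\begin{lem}\label{lem:modulus}
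Let $\theta=c_2/4$. For every sufficiently large $N$ there is a $\theta$-rough $M$ with $N-N^{2/5}\le M\le N$.
\end{lem}

\begin{proof}
Let $y=\lfloor N^{2/5}\rfloor$. We count the integers in $(N-y,N]$ that are divisible by $p^2$ for some prime $p\ge y^{c_2}$. The primes $p\le N^{1/3}$ account for at most $\sum_p(y/p^2+1)=\bigo(y^{1-c_2}+N^{1/3})$ of them.

If $p>N^{1/3}$, the integer is $sp^2$ with $s<N^{1/3}$. Each $s$ occurs at most once: if $sp^2$ lies in the interval and $p'>p$, then $sp'^2-sp^2\ge2sp\ge2\sqrt{N-y}>y$.

The total is $o(y/\ln y)$, so one of the integers given by Proposition~\ref{prop:sieve} is squarefree. Its prime factors are at least $y^{c_2}\ge N^\theta$.
\end{proof}

Find such an $M$ by trial division, and apply Theorem~\ref{thm:affine} to obtain $B,\kappa,\alpha,\beta$. Since $N\le2M$, that theorem covers all $k$ with $2\le k\le n/\kappa$.

\subsection{Adding the Remaining Nodes}

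The node set will be $\Z_M\sqcup F$, where $F$ is a set of $R=N-M\le N^{2/5}$ \emph{extra} nodes. Let $\Gamma=\{\alpha^s\beta^{s'}:s,s'\in\Z,\ |s|,|s'|\le n\}$. This set contains every product of at most $n$ multipliers, and it is closed under inversion.

Assign to each $e\in F$ a position $z_e\in\Z_M$, its \emph{port}, so that
\[
z_e-z_{e'}\ne\gamma u\qquad\text{for all } e\ne e',\ \gamma\in\Gamma,\text{ and integers }|u|\le N^{0.55}.
\]
A greedy choice succeeds, since at each step only $\bigo(Rn^2N^{0.55})=o(M)$ positions are forbidden. The ports are distinct, and they have the following property.

\begin{quote}
\textbf{Separation.} If $\gamma\in\Gamma$, $x\in\Z_M$ and $W\le N^{0.55}$, then among any $W$ consecutive integers $u$ there is at most one for which $x+\gamma u$ is a port.
\end{quote}

For every round $\tau$, track $j$ and extra node $e$, delete the edge of the affine schedule from $z_e-\tau$ to $g_jz_e-\tau$. In the same round and track, insert an edge from $z_e-\tau$ to $e$ and an edge from $e$ to $g_jz_e-\tau$. The result is a six-track schedule $\bm\pi'$ on all $N$ nodes, with period $M$.

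\begin{lem}\label{lem:splice}
Let $k,\delta,W$ be as in Theorem~\ref{thm:spliced}, and let $L$ be the length of the table from Theorem~\ref{thm:affine}. There is a protocol on $\bm\pi'$ with latency $W+2L+1$ under which every demand of rate $1$ puts load at most
\[
\frac{k-\delta}3\cdot\frac{1+1/W}{1-2k/W}
\]
on every edge.
\end{lem}

\begin{proof}
For the moment, allow the deleted edges to be used as well. Serve the request $(v,w,\tau)$ as follows. Let $\tau^*=\tau+W+2L$. Put $w'=z_w-\tau^*$ if $w\in F$, and $w'=w$ otherwise.
\begin{enumerate}
\item In round $\tau$, if $v\in F$, hop on a uniformly random track $j$ to $v'=g_jz_v-\tau$. Otherwise wait, and put $v'=v$.
\item Choose $U$ uniformly from $\{0,\dots,W-1\}$ and wait $U$ rounds. Then serve the request $(v',w',\tau+1+U)$ by VLB on the table.
\item Wait at $w'$ until round $\tau^*$. In that round, if $w\in F$, hop to $w$ on a uniformly random track. Otherwise wait.
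\end{enumerate}
All choices depend on $\tau$ only modulo $M$.

\textbf{Loads.}
An edge out of or into an extra node carries only traffic from or to that node, so its load is at most $\frac16$.

We claim that the requests handed to VLB in step~2, weighted by their probabilities, form a demand of rate $1+1/W$ on $\Z_M$. Fix a node $c\in\Z_M$ and a round $\tau'$. Only original requests with $\tau'-W\le\tau<\tau'$ can start VLB in round $\tau'$, and each does so with probability $1/W$. Those with source $c$ contribute at most $1$ in total, and so do those with destination $c$.

Traffic from an extra node $e$ enters at $c$ on track $j$ only if $z_e=g_j^{-1}(c+\tau)$. By separation, for each $j$ at most one pair $(e,\tau)$ qualifies, and it contributes at most $1/(6W)$. Traffic to an extra node $e$ has $w'=c$ only if $z_e=c+\tau+W+2L$. Again at most one pair qualifies, and it contributes at most $1/W$. This proves the claim.

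By Lemma~\ref{lem:halves}, each edge of the affine schedule has load at most $\frac{k-\delta}3(1+1/W)$. This exceeds $\frac16$, so the bound holds for the inserted edges too.

\textbf{Avoiding deleted edges.}
A hop in step~2 uses a deleted edge exactly when it leaves from a port. Fix the request, the choice in step~1, and one of the two VLB halves. For each value of $U$, the table index of this half is uniform. So the index is independent of $U$, and we may condition on it while keeping $U$ uniform.

The first half starts at position $v'+\tau+1+U$, and the second half ends at position $w'+\tau+1+U+2L$. Follow the fixed itinerary forward from the start in the first case, and backward from the end in the second. Each of its at most $k$ hops then leaves from a position $x+\gamma U$, where $x\in\Z_M$ and $\gamma\in\Gamma$ do not depend on $U$. By separation, this position is a port with probability at most $1/W$.

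The whole path therefore avoids the deleted edges with probability at least $1-2k/W$. Condition each request on this event. This gives a protocol on $\bm\pi'$, and the conditioning bound gives the stated load.
\end{proof}

\subsection{Returning to One Track}

\begin{proof}[Proof of Theorem~\ref{thm:spliced}]
Fix a track $j$. We first check that the $M$ permutations $\pi'_{\tau,j}$ in one period join no ordered pair twice. An extra node $e$ has the distinct targets $g_jz_e-\tau$. A node $v\in\Z_M$ is joined to each extra node once. Its other targets have the form $g_jv+(g_j-1)\tau$, and these are distinct because $g_j-1$ is a unit.

The unused ordered pairs thus form an $R$-regular bipartite graph. By K\H{o}nig's theorem this graph splits into $R$ perfect matchings, which can be found in polynomial time. Call these the \emph{filler} permutations of track $j$.

Divide time into blocks of six timesteps, with block $i$ starting at timestep $6i$. Place the six permutations of round $\tau$ of $\bm\pi'$ in block $\lfloor\tau N/M\rfloor$. These blocks are distinct because $N\ge M$, and they leave $R$ of every $N$ consecutive blocks empty. Fill the empty blocks periodically with the $6R$ filler permutations. This defines $\bm\sigma$ and proves (i). Since a path of $\bm\pi'$ takes at most one hop per round, it gives a path of $\bm\sigma$ that uses the same edges.

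For (ii), assign a request made at timestep $t$ to the round
\[
\tau=\left\lfloor\frac{(t+\xi)M}{6N}\right\rfloor+2,\qquad\xi\text{ uniform in }[0,1),
\]
and serve it by Lemma~\ref{lem:splice}. Increasing $t$ by $6N$ increases $\tau$ by $M$, so the protocol is periodic. Since $\tau\ge tM/(6N)+1$, round $\tau$ begins no earlier than timestep $t$. For $\ell\ge0$, round $\tau+\ell$ begins no later than timestep $t+1+12(\ell+2)$. So the latency is $\bigo(W+L)$, as claimed.

For a fixed round, the probabilities that the various timesteps are assigned to it sum to exactly $6N/M$. A demand of rate $\rho$ per timestep thus becomes a demand of rate $6\rho N/M$ per round. We have $M/N\ge1-N^{-3/5}\ge1-1/W$. So every load is at most
\[
2\rho(k-\delta)\cdot\frac NM\cdot\frac{1+1/W}{1-2k/W}
\le\frac{2\rho(k-\delta)}{(1-1/W)^2(1-2k/W)}
\le\frac{2\rho(k-\delta)}{1-3k/W},
\]
where the last step uses $2k+2\le3k$.
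\end{proof}

\subsection{Applying Theorem~\ref{thm:spliced}}

\begin{cor}[\textbf{Theorem~\ref{thm:main}.1}]
For every $N\ge2$, one can compute in deterministic polynomial time a connection schedule of period at most $6N$ that supports each throughput $r\in(0,\frac12]$ with maximum latency $\bigo(L^*(r,N))$.
\end{cor}

\begin{proof}
For $N$ below any fixed absolute constant, use $\sigma_t(v)=v+t$ on $\Z_N$. Lemma~\ref{lem:roundrobin} gives throughput $\frac12$ with bounded latency, and $L^*\ge1$. For larger $N$, use the schedule of Theorem~\ref{thm:spliced}.

Call an integer $k\ge2$ \emph{small} if $(8B)^k\le N^{1/k}$. A small $k$ satisfies $k\le\sqrt n\le n/\kappa$. If $k\ge3$ is small, then so is $k-1$.

\textbf{Claim.} If $k$ is small and $0\le\eta\le\frac12B^{-k}$, then throughput $\frac1{2(k-\eta)}$ can be guaranteed with latency $\bigo(kN^{1/k}+k(\eta N)^{1/(k-1)})$.

To prove this, take $W=\lceil N^{1/k}\rceil$ and $\delta=\eta+3k^2/W$. Since $8^k\ge6k^2$, we have $6k^2B^k\le W\le N^{0.55}$. Hence $\delta\le B^{-k}$, and Theorem~\ref{thm:spliced} applies. Its throughput is at least $\frac1{2(k-\eta)}$ because
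\[
(k-\eta)(1-3k/W)\ge k-\eta-3k^2/W=k-\delta .
\]
Its latency is as claimed because $3k^2\le12^{k-1}$, and so
\[
(\delta N)^{1/(k-1)}\le(\eta N)^{1/(k-1)}+\left(3k^2N^{1-1/k}\right)^{1/(k-1)}\le(\eta N)^{1/(k-1)}+12N^{1/k}.
\]

Now write $\frac1{2r}=h+1-\eta$ with $\eta\in(0,1]$, and note that $r\le\frac1{2h}$. There are three cases.

\textbf{Case 1: $h+1$ is small and $\eta\le\frac12B^{-(h+1)}$.} Apply the claim with $k=h+1$.

\textbf{Case 2: $h+1$ is small and $\eta>\frac12B^{-(h+1)}$.} Here $\eta^{1/h}\ge1/(2B^2)$, so $hN^{1/h}=\bigo(L^*(r,N))$. It suffices to guarantee throughput $\frac1{2h}$ with latency $\bigo(hN^{1/h})$. For $h=1$, use Theorem~\ref{thm:spliced}(i) and Lemma~\ref{lem:roundrobin}. For $h\ge2$, use the claim with $k=h$ and with $0$ in place of $\eta$.

\textbf{Case 3: $h+1$ is not small.} Then $n<(h+1)^2\log_2(8B)$, so $\lambda=n/h$ satisfies $\lambda^2=\bigo(n)$. Take
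\[
k=\left\lfloor\frac n{\lambda+\kappa}\right\rfloor,\qquad\delta=0,\qquad W=\lceil n\rceil .
\]
We have $k\le\min(h,n/\kappa)$. For $N$ above an absolute constant we also have $k\ge2$ and $k\ge n/(2(\lambda+\kappa))$. Moreover $3k/W\le\kappa/(\lambda+\kappa)<1$. So Theorem~\ref{thm:spliced} applies and gives throughput at least
\[
\frac{\lambda}{2k(\lambda+\kappa)}\ge\frac\lambda{2n}=\frac1{2h}\ge r,
\]
with latency $\bigo(n+k2^{n/k})$. From $n<(k+1)(\lambda+\kappa)$ we get
\[
\frac nk\le\lambda+\kappa+\frac{2(\lambda+\kappa)^2}n=\lambda+\bigo(1).
\]
Also $n=h\lambda\le h2^\lambda$, so the latency is $\bigo(h2^\lambda)$. Finally, $\lambda=\frac n{h+1}+\frac n{h(h+1)}=\frac n{h+1}+\bigo(1)$. The latency is therefore $\bigo(hN^{1/(h+1)})=\bigo(L^*(r,N))$.
\end{proof}

\section{Derandomized Shift Schedule}\label{sec:shift}

This section proves Theorem~\ref{thm:main}.2, and it does not use Sections~\ref{sec:affine} and~\ref{sec:splice}. Let $h$ range over the integers in $[1,\log_2N]$, and put
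\[
N_\eps=N/\eps^4,\qquad\Lambda_h=\lceil32N_\eps^{1/h}\rceil,\qquad T=\max_hh\Lambda_h .
\]
Since $N_\eps^{1/h}\ge2$, we have $h\le2^{h-1}\le N_\eps^{1-1/h}$. Hence $T\le33N_\eps$.

Consider shifts $s_0,\dots,s_{T-1}\in\Z_N$, with indices read modulo $T$. Split the $h\Lambda_h$ timesteps starting at $t$ into $h$ consecutive \emph{phases} of length $\Lambda_h$. Choose one timestep from each phase, uniformly and independently, and let $P_{h,t}$ be the distribution of the sum of their shifts. Define
\[
Q_{h,t}=N\sum_{x\in\Z_N}\left(P_{h,t}(x)-\tfrac1N\right)^2 .
\]
This is the square of the Fourier norm studied in~\cite{baral}.

\begin{thm}\label{thm:shift}
Independent uniform shifts satisfy $Q_{h,t}\le\eps^2$ for all $h$ and $t$ with probability at least $\frac35$. Shifts with this property can also be found in deterministic polynomial time.
\end{thm}

\begin{proof}
Fix $h$ and $t$, and write $\Lambda=\Lambda_h$ and $\zeta=e^{2\pi i/N}$. For $\xi\in\Z_N$, let $p_j(\xi)$ be the average of $\zeta^{\xi s_\tau}$ over the timesteps $\tau$ in phase $j$. By Parseval's identity,
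\begin{equation}\label{eq:parseval}
Q_{h,t}=\sum_{\xi\ne0}V_\xi,\qquad V_\xi=\prod_{j=1}^h|p_j(\xi)|^2 .
\end{equation}
Since $h\Lambda\le T$, the shifts involved are independent. For $\xi\ne0$ we have $\E|p_j(\xi)|^2=1/\Lambda$. Therefore $\E Q_{h,t}=(N-1)\Lambda^{-h}\le\eps^4/32$.

\textbf{Variance.}
For nonzero $\xi$ and $\xi'$,
\begin{equation}\label{eq:fourth}
\E\left[|p_j(\xi)|^2|p_j(\xi')|^2\right]=\Lambda^{-4}\sum_{\tau_1,\tau_2,\tau_3,\tau_4}\E\left[\zeta^{\xi(s_{\tau_1}-s_{\tau_2})+\xi'(s_{\tau_3}-s_{\tau_4})}\right],
\end{equation}
where the indices run over phase $j$. A term equals $1$ if every shift has coefficient $0$ modulo $N$ in the exponent, and it equals $0$ otherwise.

Suppose $\xi'\ne\pm\xi$. If $\tau_1\ne\tau_2$, then the coefficient of $s_{\tau_1}$ is $\xi$ or $\xi\pm\xi'$, which is nonzero. The case $\tau_3\ne\tau_4$ is symmetric. So~\eqref{eq:fourth} equals $\Lambda^{-2}$, and $V_\xi$ and $V_{\xi'}$ are uncorrelated.

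Suppose $\xi'=\pm\xi$. A term still vanishes if some index occurs exactly once, and this leaves at most $3\Lambda^2$ terms. So $\E[V_\xi V_{\xi'}]\le(3/\Lambda^2)^h$. There are at most $2N$ such pairs $(\xi,\xi')$, whence
\[
\operatorname{Var}Q_{h,t}\le2N\left(\frac3{\Lambda^2}\right)^h\le\frac{2N}{N_\eps^2}\left(\frac3{1024}\right)^h .
\]

\textbf{All hop counts and starting times.}
Let $\Phi=\sum_h\sum_{t=0}^{T-1}(Q_{h,t}-\E Q_{h,t})^2$. Then
\[
\E\Phi\le33N_\eps\cdot\frac{2N}{N_\eps^2}\cdot\frac3{1021}<\frac{\eps^4}5 .
\]
By Markov's inequality, $\Phi\le\eps^4/2$ with probability at least $\frac35$. In that event, every $Q_{h,t}$ is at most $\eps^4/32+\eps^2/\sqrt2\le\eps^2$.

\textbf{Derandomization.}
We use the method of conditional expectations. Fix the shifts one at a time, each time choosing a value that minimizes the conditional expectation of $\Phi$. The final sequence has $\Phi<\eps^4/5$.

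It remains to compute the conditional expectations of $Q_{h,t}$ and $Q_{h,t}^2$. By~\eqref{eq:parseval} and the independence of the phases, each is a sum of at most $N^2$ products of $h$ factors. Each factor expands as in~\eqref{eq:fourth} into an average of at most $\Lambda^4$ terms. The conditional expectation of each term is $0$ or an explicit power of $\zeta$. Exact arithmetic in $\mathbb Q(\zeta)$ therefore evaluates these expectations in polynomial time. They are rational because $Q_{h,t}$ is, so they can be compared exactly.
\end{proof}

\begin{cor}[\textbf{Theorem~\ref{thm:main}.2}]
For each integer $1\le h\le\log_2N$, the shift schedule computed in Theorem~\ref{thm:shift} has a protocol that guarantees throughput $\frac{1-\eps}{2h}$ with maximum latency at most $66hN_\eps^{1/h}$.
\end{cor}

\begin{proof}
We use VLB with leakage~\cite{baral}, phrased as a coupling. Let $L=h\Lambda_h$. Let $\mathcal I$ be the distribution on itineraries of length $L$ that places one hop uniformly and independently in each phase.

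For a request $(v,w,t)$, a first half with itinerary drawn from $\mathcal I$ ends at $v+S$, where $S\sim P_{h,t}$. A second half with itinerary drawn from $\mathcal I$ starts at $w-S'$, where $S'\sim P_{h,t+L}$. By Cauchy--Schwarz, $\sum_x|P_{h,t}(x)-\frac1N|\le\sqrt{Q_{h,t}}\le\eps$ for every $t$. So each of the two nodes is within total variation distance $\eps/2$ of uniform. We can therefore couple the halves so that they meet with probability at least $1-\eps$.

Condition on their meeting, and concatenate them. By Lemma~\ref{lem:halves} and the conditioning bound, a demand of rate $\rho$ gives load at most $2h\rho/(1-\eps)$. The latency is $2L\le66hN_\eps^{1/h}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Fixing the connection schedule before the throughput is known costs only a constant factor in latency, at every network size. We close with a consequence and with some open questions.

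\subsection{Sharing the Schedule Among Traffic Classes}

Suppose that traffic class $i$ has a demand of rate $\rho_i$ and uses the protocol of Theorem~\ref{thm:main}.1 for throughput $r_i$. It then puts load at most $\rho_i/r_i$ on every edge. So all classes can run together whenever $\sum_i\rho_i/r_i\le1$, and class $i$ has latency $\bigo(L^*(r_i,N))$. This is the fixed-rate guarantee for multiple classes from~\cite{baral}, now without the factors $1-\eps$ and $\log N$ and with arbitrary $r_i\in(0,\frac12]$.

\subsection{Remaining Questions}

Our exact result uses permutations that are not shifts, while our shift schedule still loses a factor $1-\eps$ in throughput. We do not know whether a shift schedule can match Theorem~\ref{thm:main}.1. Our results also do not decide whether the primitive-root schedule proposed in~\cite{amir} is universal. Finally, it would be useful to have multipliers given by a formula, and a constant $C$ small enough for practical network sizes.

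\begin{thebibliography}{9}

\bibitem{amir}
D.~Amir, T.~Wilson, V.~Shrivastav, H.~Weatherspoon, R.~Kleinberg, and R.~Agarwal.
Optimal oblivious reconfigurable networks.
In \emph{STOC}, 2022. arXiv:2111.08780.

\bibitem{baral}
S.~Baral, R.~Kleinberg, S.~Martin, H.~Rogers, T.~Wilson, and R.~Zhang.
Universal connection schedules for reconfigurable networking.
In \emph{SODA}, 2026.

\bibitem{bkt}
J.~Bourgain, N.~Katz, and T.~Tao.
A sum-product estimate in finite fields, and applications.
\emph{Geometric and Functional Analysis}, 14:27--57, 2004.

\bibitem{sieve}
H.~Halberstam and H.-E.~Richert.
\emph{Sieve Methods}. Academic Press, 1974.

\bibitem{imase}
M.~Imase and M.~Itoh.
Design to minimize diameter on building-block network.
\emph{IEEE Transactions on Computers}, C-30:439--442, 1981.

\bibitem{korobov}
N.~M.~Korobov.
Properties and calculation of optimal coefficients.
\emph{Doklady Akademii Nauk SSSR}, 132:1009--1012, 1960.

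\bibitem{valiant}
L.~G.~Valiant and G.~J.~Brebner.
Universal schemes for parallel communication.
In \emph{STOC}, 1981.

\bibitem{breaking}
T.~Wilson, D.~Amir, N.~Saran, R.~Kleinberg, V.~Shrivastav, and H.~Weatherspoon.
Breaking the VLB barrier for oblivious reconfigurable networks.
In \emph{STOC}, 2024. arXiv:2308.14837.

\bibitem{extending}
T.~Wilson, D.~Amir, V.~Shrivastav, H.~Weatherspoon, and R.~Kleinberg.
Extending optimal oblivious reconfigurable networks to all $N$.
In \emph{APOCS}, 2023.

\end{thebibliography}

\end{document}
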